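\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Kazhdan groups in infinite dimension and finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that an irreducible symmetric space of noncompact type, infinite dimension and finite rank carries a geometrically dense action of a finitely generated group with property~(T), unless it is the real or the complex hyperbolic space. We also construct Kazhdan groups with nontrivial paths of dense representations in $\mathrm{Sp}(1,q)$ for infinitely many $q$.
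\end{abstract}
\maketitle

\section{Introduction}

\subsection{Superrigidity and property (T)}
Let $\K$ be $\R$, $\C$ or $\HH$. We write $\mathrm{O}_\K(p,q)$ for the isometry group of the standard Hermitian form with $p$ negative and $q$ positive squares on a Hilbert space over $\K$. Here $p$ is finite and $q$ is finite or countably infinite. The negative definite subspaces of dimension $p$ form a symmetric space $X_\K(p,q)$ of nonpositive curvature. Gromov \cite[Section 6]{Gro} drew attention to the spaces $X_\K(p,\infty)$. They are the only separable irreducible symmetric spaces of noncompact type with infinite dimension and finite rank \cite{DucSym}.

An isometric action on such a space is \emph{geometrically dense} if it fixes no point at infinity and preserves no nonempty proper closed totally geodesic subspace. Simple Lie groups of rank one such as $\mathrm{SO}(1,n)$, and automorphism groups of trees, provide examples \cite{MP,BIM}. In the opposite direction, Duchesne used harmonic maps to extend the superrigidity theorems of Margulis \cite{Mar} and Corlette \cite{Cor} to these targets. His result has the following consequence.

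\begin{theorem}[\cite{Duc}]\label{duchesne}
An irreducible torsion free uniform lattice in a connected semisimple Lie group of higher rank, with finite center and no compact factor, has no geometrically dense action on $X_\K(p,\infty)$.
\end{theorem}

The same holds for torsion free uniform lattices of $\mathrm{Sp}(1,n)$, $n\ge2$, and of $\mathrm{F}_4^{-20}$ \cite[Remark 1.3]{Duc}. Continuous representations of higher rank Lie groups are described in \cite{DucRep}. More recently, Viola \cite{Vio} obtained fixed point theorems on $X_\K(p,\infty)$ for higher rank groups over non-Archimedean fields and for groups satisfying a local spectral criterion.

The simple groups in these rigidity results all have Kazhdan's property (T), as do the groups satisfying the spectral criterion. Moreover, property (T) alone forces a fixed point in $X_\R(1,\infty)$ and $X_\C(1,\infty)$. Since every element of $\mathrm{O}_\K(p,\infty)$ is a finite rank perturbation of a unitary operator, it is natural to ask whether the conclusion of Theorem \ref{duchesne} holds for all Kazhdan groups. To our knowledge, no counterexample was known. Our main result answers the question for every $p$ and every $\K$.

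\begin{theorem}\label{main}
Let $p\ge1$. There is a finitely generated group with property \textup{(T)} and a geometrically dense action on $X_\K(p,\infty)$ if and only if $p\ge2$ or $\K=\HH$. In these cases the action can be chosen so that all its orbits are dense.
\end{theorem}

Thus the dividing line is the one that governs property (T) for the finite dimensional groups $\mathrm{O}_\K(p,q)$ with $q$ large.

Our group is a semidirect product $\Gamma=E\rtimes\Lambda$. The group $\Lambda$ is a Kazhdan group of measure preserving homeomorphisms of a Cantor set (Section \ref{cantor}). It acts on a module $L$ of locally constant functions, and it spreads every nontrivial character of $L$ over a definite proportion of the translates of one finitely generated submodule (Section \ref{module}). The group $E$ is generated by two opposite unipotent groups modeled on $L^p$, and is an increasing union of subgroups of $S$-arithmetic lattices (Section \ref{unitary}). We show that these two unipotent groups have fixed points in every isometric action of $\Gamma$ on a Hilbert space, and deduce that the reduced cohomology of $\Gamma$ vanishes (Section \ref{vanishing}).

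Several ingredients come from earlier work. The group $\Lambda$ is modeled on the tame automorphism groups of Caprace and Kassabov \cite{CK}, and its property (T) follows from the angle criterion of \cite{DJ,EJ,Kas}. Spectral measures are used as by Burger \cite{Bur}. The link between the distance of a code and expansion in a semidirect product appears in \cite{ALW}. Comparing the fixed sets of opposite unipotent groups by means of their common normalizer is an idea of Shalom \cite{ShaICM}, developed by Mimura \cite{Mim}. Our tame vectors are a discrete version of those of Olshanski \cite{Ols}.

\subsection{Deformations}
A Kazhdan group has only finitely many classes of unitary representations in each finite dimension \cite{Wan}. For targets of higher rank this fails, as the Kazhdan group $\mathrm{SL}_3(\Z[x])$ shows, and the elementary groups over free rings of \cite{EJ} have dense representations in Lie groups of arbitrarily large rank. Our construction yields both deformations and unbounded dimension while the rank stays fixed, even in rank one.

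\begin{theorem}\label{deform}
Assume that $p\ge2$ or $\K=\HH$. There is a torsion free hyperbolic group $\Pi$ with property \textup{(T)} such that the following holds for $q=\infty$ and for infinitely many integers $q$. There is a norm continuous path $(\rho_t)_{0<t<1}$ of pairwise nonconjugate representations $\Pi\to\mathrm{O}_\K(p,q)$, all of whose orbits in $X_\K(p,q)$ are dense. For finite $q$, the closure of $\rho_t(\Pi)$ contains $\mathrm{SO}_0(p,q)$, $\mathrm{SU}(p,q)$ or $\mathrm{Sp}(p,q)$, according to $\K$.
\end{theorem}

\begin{corollary}
There is a finitely presented Kazhdan group which has, for infinitely many $q$, a representation with dense image in $\mathrm{Sp}(1,q)$ that is not locally rigid.
\end{corollary}

\begin{remark}
The images of our representations are not discrete. We do not know whether a Kazhdan group can act on some $X_\K(p,\infty)$ in a way that is both geometrically dense and metrically proper.
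\end{remark}

\section{A Kazhdan group of homeomorphisms}\label{cantor}
Fix the prime $\ell=103$ and let $\F=\Z/\ell\Z$. We will use that $\ell>98$ and $\ell\equiv3\pmod 4$. Let $I=\{1,2,3\}\times\Z$ and
\[\Omega=\F^I=(\F^\Z)^3,\]
with the uniform product measure $\mu$. A point $x\in\Omega$ has three \emph{rows} $x_1,x_2,x_3\in\F^\Z$ and \emph{coordinates} $x(w)\in\F$ for $w\in I$.

For $i\ne j$ and a continuous map $\varphi\colon\F^\Z\to\F^\Z$, let $t_{ij}(\varphi)$ be the transformation that adds $\varphi(x_j)$ to the row $x_i$ and leaves the other rows unchanged. It is a homeomorphism preserving $\mu$, and its $\ell$-th power is trivial. Let $\sigma$ be the shift of $\F^\Z$. For $k=0,1,2$, let $\varphi_k(y)$ be the sequence equal to $y(0)^k$ at $0$ and to zero elsewhere, with the convention $0^0=1$. We define $\Lambda$ to be the group generated by the eight elements
\begin{equation}\label{generators}
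t_{23}(\mathrm{id}),\qquad t_{31}(\mathrm{id}),\qquad t_{12}(\varphi)\quad\text{for }\varphi\in\{\mathrm{id},\sigma,\sigma^{-1},\varphi_0,\varphi_1,\varphi_2\}.
\end{equation}

\begin{proposition}\label{lambdaT}
The group $\Lambda$ has property \textup{(T)}.
\end{proposition}

\begin{proof}
Consider a unitary representation of $\Lambda$. For a generator $a$, let $P_a$ be the projection onto the $a$-fixed vectors and let $Q_a=1-P_a$. Put $\varepsilon=\sqrt{2/\ell}$. Let $a\neq b$ be generators and let $\cH'$ be the orthogonal complement of their common fixed vectors. We claim that $\|P_bP_a\|\le\varepsilon$ on $\cH'$.

This is clear if $a$ and $b$ commute. Otherwise, after exchanging them if necessary, $b=t_{ij}(\varphi)$ and $a=t_{jk}(\psi)$ with $i,j,k$ distinct. For $s\in\F$, the element $b_s=a^{-s}ba^s$ adds $\varphi(x_j+s\psi(x_k))$ to $x_i$. The $b_s$ generate an abelian group $N$ of exponent $\ell$, normalized by $a$, and $s\mapsto b_s$ is a polynomial map of degree at most $2$ into the $\F$-vector space $N$. Hence a nontrivial character of $N$ is trivial on $b_s$ for at most two values of $s$. Let $\xi\in\cH'$ be fixed by $a$. Its projection onto the $N$-fixed vectors is fixed by $a$ and $b$, so it is zero. Decomposing $\xi$ along the characters of $N$, we get
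\[\|P_b\xi\|^2=\frac1\ell\sum_{s\in\F}\|P_{b_s}\xi\|^2\le\frac2\ell\|\xi\|^2,\]
which proves the claim.

For $\xi\in\cH'$, it follows that $\|(P_a+P_b)\xi\|^2\le(1+\varepsilon)\ps{(P_a+P_b)\xi}{\xi}$. So $P_a+P_b\le1+\varepsilon$ on $\cH'$, and the spectrum of $Q_a+Q_b$ lies in $\{0\}\cup[1-\varepsilon,2]$. Thus $(Q_a+Q_b)^2\ge(1-\varepsilon)(Q_a+Q_b)$, that is,
\[Q_aQ_b+Q_bQ_a\ge-\varepsilon(Q_a+Q_b).\]
Summing over all pairs, we see that $Q=\sum_aQ_a$ satisfies $Q^2\ge(1-7\varepsilon)Q$. Since $7\varepsilon<1$ and the kernel of $Q$ is the space of invariant vectors, $\Lambda$ has property (T).
\end{proof}

For $w\in I$ and a function $f\colon\Omega\to\F$ depending on finitely many coordinates, all different from $w$, let $[w;f]$ be the transformation that adds $f(x)$ to $x(w)$.

\begin{lemma}\label{gates}
The group $\Lambda$ contains all the transformations $[w;f]$. In particular it contains $\mathrm{SL}(\F^J)$ for every finite set $J\subset I$.
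\end{lemma}

\begin{proof}
For linear $\varphi,\psi$ and distinct $i,j,k$, the commutator of $t_{ij}(\varphi)$ and $t_{jk}(\psi)$ is $t_{ik}(\varphi\psi)$. So $\Lambda$ contains $t_{ij}(\varphi)$ for all $i\ne j$ and all $\varphi$ in the ring generated by $\sigma^{\pm1}$ and $\varphi_1$. This ring contains the matrix units $\sigma^m\varphi_1\sigma^n$. Hence $[w;x(u)]\in\Lambda$ if $u$ and $w$ lie in different rows, and one more commutator gives this for all $u\ne w$. Therefore $\Lambda$ contains each $\mathrm{SL}(\F^J)$, and in particular the finitely supported even permutations of the coordinates.

Conjugating $t_{12}(\varphi_0)$ and $t_{12}(\varphi_2)$, we obtain $[w;1]$, $[w;x(u)^2]$ and $[w;(x(u)+x(v))^2]$ for distinct $u,v,w$, and hence $[w;x(u)x(v)]$. We treat an arbitrary monomial $x(u)m$ not involving $x(w)$ by induction on the degree. Choose a coordinate $v\ne w$ that does not occur in it. Conjugating $[w;x(u)x(v)]$ by $[v;m]$ gives $[w;x(u)x(v)+x(u)m]$, so $[w;x(u)m]\in\Lambda$. Every function of finitely many coordinates is a polynomial, and the lemma follows.
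\end{proof}

\section{Locally constant functions}\label{module}
Let $A=\Z[1/(2\ell)]$ and let $\OO\subset\K$ be $A$, $A[\mathbf i]$ or $A[\mathbf i,\mathbf j,\mathbf k]$, according to $\K$. This is a dense subring of $\K$. Scalars act on the right, and Hermitian forms are conjugate linear in the first variable.

Let $L$ be the module of locally constant functions $\Omega\to\OO$ with mean zero. It carries the $\Lambda$-invariant positive definite form
\[\ps{h}{h'}=\int_\Omega\overline{h}\,h'\,d\mu\in\OO.\]
For finite $J\subset I$, let $L_J$ be the submodule of functions that depend only on the coordinates in $J$. Since $\ell$ is invertible, conditional expectation shows that $L=L_J\oplus L_J^\perp$. The modules $L_J$ and $L_{J'}$ are orthogonal when $J$ and $J'$ are disjoint. By Lemma \ref{gates},
\begin{equation}\label{mixing}
\text{for every finite $J$ there is $\lambda\in\Lambda$ with }\lambda L_J\perp L_J.
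\end{equation}
We fix $w_0=(1,0)\in I$ and put $L_*=L_{\{w_0\}}$, a free module of rank $\ell-1$. Let $\widehat L$ be the Pontryagin dual of the discrete abelian group $L$, written additively.

\begin{lemma}\label{distance}
The translates of $L_*$ under $\Lambda$ generate $L$. Moreover, every $\Lambda$-invariant probability measure $\nu$ on $\widehat L$ satisfies
\[\nu\{\chi\ne0\}\le2\ell\,\nu\{\chi|_{L_*}\ne0\}.\]
\end{lemma}

\begin{proof}
Let $J\ni w_0$ be finite with $|J|\ge2$. Choose independently and uniformly an element $g\in\mathrm{SL}(\F^J)$ and a function $f\colon\F^{J\setminus\{w_0\}}\to\F$. This defines a random element $\lambda=g\circ[w_0;f]$ of $\Lambda$. We claim that
\begin{equation}\label{spread}
\chi|_{L_J}\ne0\quad\Longrightarrow\quad\mathbb P\big(\chi|_{\lambda L_*}\ne0\big)\ge\frac1{2\ell}.
\end{equation}

For $x\in\F^J$, let $c(x)$ be the character $a\mapsto\chi\big((1_x-\ell^{-|J|})a\big)$ of $\OO$. The functions $(1_x-\ell^{-|J|})a$ generate $L_J$, so $c$ is not identically zero. We have $\sum_xc(x)=0$, and the dual of $\OO$ has no $\ell$-torsion. Hence $c$ is not constant, and its periods form a proper subspace of $\F^J$.

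Let $Y\subset\F^J$ be the image under $\lambda$ of the hyperplane $\{x(w_0)=0\}$. The function $1_Y-\ell^{-1}$ belongs to $\lambda L_*$, and the restriction of $\chi$ to its multiples is the character $\sum_{x\in Y}c(x)$. Let $d$ be the image under $g$ of the basis vector indexed by $w_0$. It is uniformly distributed among nonzero vectors, so with probability at least $1/2$ it is not a period of $c$. In that case $c$ is nonconstant on some line of direction $d$. Given $g$, the set $Y$ consists of one uniform point on each line of direction $d$, and these points are independent. Conditioning on the points chosen on all the other lines, we see that $\sum_{x\in Y}c(x)\neq0$ with probability at least $1/\ell$. This proves \eqref{spread}.

By \eqref{spread}, a character that vanishes on all translates of $L_*$ is zero, which gives the first assertion. Integrating \eqref{spread} against $\nu$ gives $\nu\{\chi|_{L_J}\ne0\}\le2\ell\,\nu\{\chi|_{L_*}\ne0\}$, and we let $J$ exhaust $I$.
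\end{proof}

\begin{proposition}\label{relative}
Let $L\rtimes\Lambda$ act by isometries on a Hilbert space. If $L_*$ has bounded orbits, then so does $L$.
\end{proposition}

\begin{proof}
By Proposition \ref{lambdaT}, $\Lambda$ fixes a point $z$. The function $\psi(h)=\|h\cdot z-z\|^2$ on $L$ is $\Lambda$-invariant and is bounded on $L_*$ by some constant $C$. By the theorems of Schoenberg and Bochner, for each $t>0$ the function $e^{-t\psi}$ is the Fourier transform of a $\Lambda$-invariant probability measure $\nu_t$ on $\widehat L$. Averaging over a F\o lner sequence of $L_*$ gives
\[\nu_t\{\chi|_{L_*}=0\}\ge e^{-Ct}\ge1-Ct.\]
Lemma \ref{distance} yields $\nu_t\{\chi\ne0\}\le2\ell Ct$. Hence $1-e^{-t\psi(h)}\le4\ell Ct$ for every $h\in L$. Dividing by $t$ and letting $t\to0$, we get $\psi\le4\ell C$.
\end{proof}

\section{Arithmetic groups in infinite dimension}\label{unitary}
From now on, unless stated otherwise, we assume that $p\ge2$ or $\K=\HH$. Let $W$ be the free $\OO$-module with basis $e_1,\dots,e_p,f_1,\dots,f_p$ and Hermitian form
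\[\ps{e_i}{e_j}=\ps{f_i}{f_j}=0,\qquad\ps{e_i}{f_j}=\delta_{ij}.\]
Let $V$ be the orthogonal sum $W\oplus L$. For finite $J$, let $G_J$ be the group of isometric automorphisms of $W\oplus L_J$, extended by the identity on $L_J^\perp$. We put $G=\bigcup_JG_J$ and $G_*=G_{\{w_0\}}$. The group $\Lambda$ acts on $V$, trivially on $W$, and normalizes $G$.

Let $Y$ be a submodule of $L$. Given $h=(h_1,\dots,h_p)\in Y^p$ and a matrix $s$ over $\OO$ with $s_{ij}+\overline{s_{ji}}=-\ps{h_i}{h_j}$, the formulas
\begin{equation}\label{unipotent}
e_j\mapsto e_j,\qquad y\mapsto y-\sum_ie_i\ps{h_i}{y}\quad(y\in L),\qquad f_j\mapsto f_j+h_j+\sum_ie_is_{ij}
\end{equation}
define an element of $G$. These elements form a group $U^+(Y)$. The parameter $h$ is a homomorphism $U^+(Y)\to Y^p$, which is onto because $2$ is invertible. Its kernel $Z^+$ is central and does not depend on $Y$. Exchanging the $e_i$ and the $f_i$ defines $U^-(Y)$ and $Z^-$. We set
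\[U^\pm=U^\pm(L),\qquad E=\langle U^+,U^-\rangle,\qquad\Gamma=E\rtimes\Lambda.\]
The group $\Gamma$ acts on $V$ in the obvious way.

Let $G^0$ be the pointwise stabilizer of $W$ in $G$. Let $D\subset G_*$ be the group of diagonal maps $e_i\mapsto e_ia_i$, $f_i\mapsto f_i\overline{a_i}^{-1}$ with $a_i\in\OO^\times$, acting trivially on $L$. The groups $D$ and $G^0$ commute, intersect trivially, and normalize both $U^+$ and $U^-$.

\begin{proposition}\label{factor}
Every element of $G$ can be written $u_1\cdots u_{20p}\,d\,m$ with $u_i\in U^+\cup U^-$, $d\in D$ and $m\in G^0$. In particular, $E$ is normal in $G$.
\end{proposition}

\begin{proof}
We start with an observation. For $w\in I$, the function $1_{\{x(w)=0\}}-1_{\{x(w)=1\}}$ has square norm $2/\ell$, which is a unit of $A$. Using four new coordinates and Lagrange's theorem, we see that every positive element of $A$ is the square norm of some $h\in L$ orthogonal to any given finite subset of $V$.

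Fix $k\le p$. Write $e=e_k$ and $f=f_k$, and let $V'$ be the sum of $L$ and the planes $e_j\OO\oplus f_j\OO$ with $j>k$. We denote the vector $ea+v+fb$, where $v\in V'$, by $(a,v,b)$. For $y\in V'$ and $s\in\OO$ with $s+\bar s=-\ps yy$, consider the Eichler transformations
\begin{align*}
\tau^+(y,s)&\colon(a,v,b)\mapsto(a-\ps yv+sb,\ v+yb,\ b),\\
\tau^-(y,s)&\colon(a,v,b)\mapsto(a,\ v+ya,\ b-\ps yv+sa),
\end{align*}
extended by the identity on the first $k-1$ planes.

Each of them is a product of four elements of $U^+\cup U^-$. By symmetry it suffices to check this for $\tau^+$. The parameter $y$ is additive under composition, and $\tau^+(y,s)\in U^+$ if $y$ has no component along the $f_j$. Let $h\in L$ have invertible square norm and let $c_j\in\OO$ for $j>k$. By \eqref{unipotent}, some $u\in U^-$ fixes the first $k$ planes pointwise and maps $h$ to $h+\sum_{j>k}f_jc_j$. Then $u\tau^+(h,s')u^{-1}=\tau^+(uh,s')$ has arbitrarily prescribed components along the $f_j$. Multiplying it by one element of $U^+$ gives any $\tau^+(y,s)$.

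Now let $g\in G$ fix the first $k-1$ planes pointwise. We show that, after multiplication on the left by five Eichler transformations, $g$ preserves $e\OO$ and $f\OO$. At each step we write $ge=(a,v,b)$ for the current element $g$.

\emph{Step 1: we arrange that $\ps{V'}{v}=\OO$.} Let $v'$ be the component of $gf$ in $V'$. Since $\ps{gf}{ge}=1$, the left ideal generated by $a$, $b$ and $\ps{v'}{v}$ is $\OO$. Choose $h,h'\in L$ with invertible square norms, orthogonal to each other and to $v$ and $v'$. Applying $\tau^+(h,s)$ and then $\tau^-(h',s')$ replaces $v$ by
\[v_1=v+hb+h'(a+sb).\]
The left ideal $\ps{V'}{v_1}$ contains $\ps{v'}{v}$, $b$ and $a+sb$, so it is $\OO$.

\emph{Step 2: we arrange that $a$ is a unit.} If $b=0$, apply $\tau^+(y,s)$ with $\ps yv=a-1$. Otherwise choose $\epsilon\in\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}\cap\OO$ with $\mathrm{Re}(\epsilon\bar b)<0$, and choose $y\in V'$ with $\ps yv=a-\epsilon$. The ring $A/|b|^2A$ is finite, so there are arbitrarily large powers $r$ of $2\ell$ for which
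\[s=\epsilon\,\bar b\,\frac{r-1}{|b|^2}\]
belongs to $\OO$. For $r$ large, $-s-\bar s-\ps yy$ is a positive element of $A$. It equals $\ps hh$ for some $h\in L$ orthogonal to $y$ and $v$. Then $\tau^+(y+h,s)$ is defined and replaces $a$ by $\epsilon+sb=\epsilon r$, which is a unit.

\emph{Step 3.} As $ge$ is isotropic, the transformation $\tau^-(va^{-1},ba^{-1})$ is defined, and it maps $ea$ to $ge$. After applying its inverse we have $ge=ea$. The coefficient of $f$ in $gf$ is then the unit $\bar a^{-1}$. In the same way, one transformation $\tau^+$, which fixes $e$, brings $gf$ to $f\bar a^{-1}$.

A further multiplication by an element of $D$ makes $g$ fix the first $k$ planes pointwise. Since $D$ normalizes $U^\pm$, the factorization follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lattice}
The group $\Delta=E\cap G_*$ has finite index in $G_*$ and has property \textup{(T)}. The group $\Gamma$ is generated by $\Delta$ and $\Lambda$, so it is finitely generated.
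\end{lemma}

\begin{proof}
Let $\mathbf G$ be the special orthogonal, special unitary or quaternionic unitary $\Q$-group of $W\oplus L_*$. It is absolutely almost simple. The group $G_*\cap\mathbf G(\Q)$ has finite index in $G_*$. For $\K=\C$ this uses that $\ell$ is inert in $\Z[\mathbf i]$, so that $\OO$ has only four elements of absolute value $1$. The subgroup $G_*\cap\mathbf G(\Q)$ is $S$-arithmetic for $S=\{\infty,2,\ell\}$, and is therefore a lattice in
\[\mathbf G(\R)\times\mathbf G(\Q_2)\times\mathbf G(\Q_\ell),\]
see \cite[Section I.3.2]{Mar}. The real factor is $\mathrm{SO}(p,q)$ or $\mathrm{SU}(p,q)$ with $p\ge2$, or $\mathrm{Sp}(p,q)$ with $p\ge1$, where $q=p+\ell-1$. The other two factors have rank at least $2$, because anisotropic forms over these fields have dimension at most $4$. All three factors have property (T), and so does $G_*$ \cite[Sections 1.6, 1.7 and 3.3]{BHV}.

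By Margulis' normal subgroup theorem \cite[Chapter VIII]{Mar}, every infinite normal subgroup of this $S$-arithmetic lattice has finite index. The group $\Delta$ is normal in $G_*$ by Proposition \ref{factor}, and it contains the infinite groups $U^\pm(L_*)$. So it has finite index, has property (T), and is finitely generated. Finally, by Lemma \ref{distance}, the $\Lambda$-conjugates of $U^\pm(L_*)$ generate $U^\pm$.
\end{proof}

\section{Vanishing of reduced cohomology}\label{vanishing}
An isometric action of a group has \emph{almost fixed points} if, for every finite subset of the group and every $\varepsilon>0$, some point is moved by less than $\varepsilon$ by all elements of this subset. We rely on two results of Shalom.

\begin{theorem}[{\cite[Theorems 6.1 and 6.7]{Sha}}]\label{shalom}
Let $\Gamma'$ be a quotient of a finitely generated free group $F$.
\begin{enumerate}
\item If every isometric action of $\Gamma'$ on a Hilbert space has almost fixed points, then $\Gamma'$ has property \textup{(T)}.
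\item If $\Gamma'$ has property \textup{(T)}, then the kernel of $F\to\Gamma'$ contains a finite set $\mathcal R$ such that $F/\langle\!\langle\mathcal R\rangle\!\rangle$ has property \textup{(T)}.
\end{enumerate}
\end{theorem}

For finite $J\subset I$, let $M_J$ be the pointwise stabilizer of $W\oplus L_J$ in $E$. Put $M=M_\emptyset=E\cap G^0$. In an orthogonal representation $\pi$ of $\Gamma$, we call a vector \emph{tame} if it is a limit of vectors each of which is fixed by some $M_J$.

\begin{lemma}\label{tame}
The tame vectors form a closed $\Gamma$-invariant subspace. A tame vector fixed by $\Lambda$ is fixed by $M$.
\end{lemma}

\begin{proof}
The groups $M_J$ decrease as $J$ grows, so the tame vectors form a closed subspace. For $\gamma\in\Gamma$ and $J$ finite, $\gamma(W\oplus L_J)$ is contained in some $W\oplus L_{J'}$. Then $M_{J'}\subset\gamma M_J\gamma^{-1}$, which gives the invariance.

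Let $\zeta$ be tame and $\Lambda$-fixed, let $m\in M$ and let $\varepsilon>0$. Choose $J$ so large that $m\in G_J$ and that $\zeta$ is within $\varepsilon$ of an $M_J$-fixed vector. Take $\lambda$ as in \eqref{mixing}. The element $\lambda m\lambda^{-1}$ fixes $W\oplus(\lambda L_J)^\perp$ pointwise, so it belongs to $M_J$. Hence
\[\|\pi(m)\zeta-\zeta\|=\|\pi(\lambda m\lambda^{-1})\zeta-\zeta\|\le2\varepsilon.\qedhere\]
\end{proof}

\begin{theorem}\label{T}
The group $\Gamma$ has property \textup{(T)}.
\end{theorem}

\begin{proof}
Let $\Gamma$ act by isometries on a real Hilbert space $\cH$, with linear part $\pi$. By Lemma \ref{lattice} and Theorem \ref{shalom}, it suffices to find almost fixed points.

We first show that $U^+$ has a fixed point. The group $U^+(L_*)$ is contained in $\Delta$, so it has one. In particular the fixed set of $Z^+$ is a nonempty closed affine subspace. The group $U^+\rtimes\Lambda$ acts on it through $L^p\rtimes\Lambda$, and $L_*^p$ has bounded orbits. By Proposition \ref{relative}, each of the $p$ factors $L$ has bounded orbits. So $U^+$ has bounded orbits and fixes a point. The same holds for $U^-$.

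Let $F^\pm$ be the fixed sets of $U^\pm$. They are closed affine subspaces, invariant under $M$ and $\Lambda$. The orthogonal projection $P$ onto the fixed set of $\Lambda$ is $1$-Lipschitz and maps each point into the closed convex hull of its $\Lambda$-orbit. Therefore $P(F^\pm)\subset F^\pm$.

The space $\cH$ is the orthogonal sum of three $\pi(\Gamma)$-invariant subspaces: the $E$-fixed vectors, their orthogonal complement in the space of tame vectors, and the orthogonal complement of the tame vectors. The action is the product of three isometric actions, to each of which the preceding paragraphs apply. It is enough to treat them separately.

\emph{Case 1: $\pi(E)$ is trivial.} The groups $U^\pm$ act by translations and have fixed points, so they act trivially. Any point fixed by $\Lambda$ is then fixed by $\Gamma$.

\emph{Case 2: every vector is tame and $\pi(E)$ fixes no nonzero vector.} Choose $\Lambda$-fixed points $z^\pm\in F^\pm$. By Lemma \ref{tame}, the vector $z^+-z^-$ is fixed by $\pi(M)$. Thus, for $m\in M$,
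\[mz^+-z^+=mz^--z^-.\]
The left side is a difference of two points of $F^+$, so it is fixed by $\pi(U^+)$. Likewise the right side is fixed by $\pi(U^-)$. This vector is fixed by $\pi(E)$ and hence is zero. So $M$ fixes $z^+$.

The subadditive function $g\mapsto\|gz^+-z^+\|$ is now bounded on $U^+$, on $U^-$, on $M$, and on $D\cap E\subset\Delta$. The group $(D\cap E)M$ is the kernel of the natural map $E\cap DG^0\to D/(D\cap E)$, whose target is finite by Lemma \ref{lattice}. So the function is bounded on $E\cap DG^0$. By Proposition \ref{factor} it is bounded on $E$. As $\Lambda$ fixes $z^+$, the orbit $\Gamma z^+$ is bounded, and $\Gamma$ has a fixed point.

\emph{Case 3: no nonzero vector is tame.} The closure of $F^+-F^-$ is a closed convex set invariant under $\pi(M)$. Its vector of least norm is fixed by $\pi(M)$, hence tame, hence zero. So for every $\varepsilon>0$ there are points $z^\pm\in F^\pm$ at distance less than $\varepsilon$. After applying $P$, we may assume that they are fixed by $\Lambda$. Then $z^+$ is fixed by $U^+$ and $\Lambda$, and is moved by less than $2\varepsilon$ by every element of $U^-$. These three groups generate $\Gamma$, so the action has almost fixed points.
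\end{proof}

\section{Density and deformations}
Let $W_\R=W\otimes_A\R$. If $H$ is a separable Hilbert space over $\K$, the isometry group of $W_\R\oplus H$ is $\mathrm{O}_\K(p,q)$ with $q=p+\dim H$. For a finite dimensional subspace $Y\subset H$, the formulas \eqref{unipotent} with coefficients in $\K$ define Lie subgroups $U^\pm(Y)$ of this group.

\begin{lemma}\label{dense}
Let $(Y_i)$ be a family of finite dimensional subspaces of $H$ whose sum is dense, where $\dim H\ge3$. Let $\Gamma'\subset\mathrm{O}_\K(p,q)$ be a subgroup whose norm closure contains all the groups $U^\pm(Y_i)$. Then every orbit of $\Gamma'$ in $X_\K(p,q)$ is dense. If $q$ is finite, the closure contains $\mathrm{SO}_0(p,q)$, $\mathrm{SU}(p,q)$ or $\mathrm{Sp}(p,q)$, according to $\K$.
\end{lemma}

\begin{proof}
Let $Y$ be a finite sum of subspaces $Y_i$, of dimension $n\ge3$. The closure of $\Gamma'$ contains $U^\pm(Y)$. These groups are the unipotent radicals of two opposite parabolic subgroups of the connected almost simple group $\mathrm{SO}_0(p,p+n)$, $\mathrm{SU}(p,p+n)$ or $\mathrm{Sp}(p,p+n)$ of $W_\R\oplus Y$, so they generate it. This group acts transitively on the negative definite $p$-dimensional subspaces of $W_\R\oplus Y$. As $Y$ grows, these subspaces fill a dense subset of $X_\K(p,q)$. So $\Gamma'$ has a dense orbit, and since it acts by isometries, all its orbits are dense.
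\end{proof}

Let $H_\infty$ be the space of square integrable functions $\Omega\to\K$ with mean zero, and let $H_*\subset H_\infty$ be the $\K$-span of $L_*$. As $\OO$ is dense in $\K$, the group $U^\pm(L_*)$ is dense in $U^\pm(H_*)$.

\begin{proof}[Proof of Theorem \ref{main}]
On real and complex hyperbolic spaces, the kernel $\log\cosh d$, where $d$ is the suitably normalized distance, is conditionally of negative type \cite{FH}. This remains true in infinite dimension, because each finite set lies in a finite dimensional totally geodesic subspace. So a Kazhdan group acting on $X_\R(1,\infty)$ or $X_\C(1,\infty)$ has bounded orbits and fixes a point.

Suppose now that $p\ge2$ or $\K=\HH$. The action of $\Gamma$ on $V$ extends to $W_\R\oplus H_\infty$. The group $\Gamma$ is finitely generated and has property (T) by Theorem \ref{T}. By Lemma \ref{distance}, we may apply Lemma \ref{dense} to the subspaces $\lambda H_*$ for $\lambda\in\Lambda$. So all orbits in $X_\K(p,\infty)$ are dense, and no nonempty proper closed subset is invariant. If $\Gamma$ fixed a point at infinity, the associated Busemann character $\Gamma\to\R$ would vanish by property (T). The horoballs centered at that point would then be invariant, which is impossible.
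\end{proof}

To prove Theorem \ref{deform}, we use that property (T) depends on only finitely many relations of $\Gamma$. Let $\Phi$ be the free group on the generators \eqref{generators}, and let $\Psi$ be the free group on a finite generating set of $\Delta$. By Theorem \ref{shalom}, the kernel of $\Psi*\Phi\to\Gamma$ contains a finite set $\mathcal R$ such that
\[\widetilde\Gamma=(\Psi*\Phi)/\langle\!\langle\mathcal R\rangle\!\rangle\]
has property (T). We write each element of $\mathcal R$ in the form
\begin{equation}\label{relator}
(\lambda_1\delta_1\lambda_1^{-1})\cdots(\lambda_k\delta_k\lambda_k^{-1})\,\lambda_0,\qquad\lambda_i\in\Phi,\ \delta_i\in\Psi.
\end{equation}
Since $\Gamma$ is a semidirect product, $\lambda_0$ is trivial in $\Lambda$ and the product of the other factors is trivial in $E$.

A \emph{model} is a unitary representation $\theta$ of $\Phi$ on a separable Hilbert space $H$ over $\K$, together with a linear isometric embedding $\iota\colon H_*\to H$. A model defines a representation of $\Psi*\Phi$ on $W_\R\oplus H$. The group $\Phi$ acts by $1\oplus\theta$. The group $\Psi$ acts through $\Delta$ on $W_\R\oplus\iota H_*$, and trivially on the orthogonal complement. The \emph{standard model} $H_\infty$ gives the representation used above.

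We call a model \emph{admissible} if, for every relator \eqref{relator}, we have $\theta(\lambda_0)=1$ and the scalar products
\[\ps{\theta(\lambda_i)\iota h}{\theta(\lambda_j)\iota h'}\qquad(h,h'\in H_*,\ 1\le i,j\le k)\]
are the same as in the standard model.

\begin{lemma}\label{admissible}
The representation defined by an admissible model factors through $\widetilde\Gamma$.
\end{lemma}

\begin{proof}
The operators $\lambda_i\delta_i\lambda_i^{-1}$ preserve the subspace $W_\R\oplus\sum_j\theta(\lambda_j)\iota H_*$ and are trivial on its orthogonal complement. By admissibility, the maps $\theta(\lambda_j)\iota h\mapsto\lambda_jh$ and the identity of $W_\R$ combine into an isometry onto the corresponding subspace of the standard model. This isometry intertwines the two actions of each $\lambda_i\delta_i\lambda_i^{-1}$. So the product of these operators is trivial, as is $\theta(\lambda_0)$.
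\end{proof}

Replacing $\Z$ by $\Z/n\Z$ in \eqref{generators} gives an action of $\Phi$ on the finite set $\Omega_n=\F^{3n}$. Let $H_n$ be the space of functions $\Omega_n\to\K$ with mean zero, for the uniform probability measure. It contains $H_*$ as the space of functions of the coordinate $w_0$, so it is a model.

\begin{lemma}\label{finite}
The model $H_n$ is admissible for all large $n$. For every $n\le\infty$, the translates of $H_*$ span a dense subspace of $H_n$. For $n<n'\le\infty$, there is no nonzero intertwining operator between $H_n$ and $H_{n'}$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Phi$ have length at most $r$. The coordinates of $\lambda x$ at position $m$ depend only on those of $x$ in the window $[m-r,m+r]$, and the rule depends only on whether and where $0$ occurs in this window. For $n>2r+1$, the rules that occur on $\Omega_n$ are the same as on $\Omega$. So a given word that is trivial on $\Omega$ is trivial on $\Omega_n$ for large $n$. Likewise, each of the finitely many subspaces $\lambda_iH_*$ is given in $H_n$ and in $H_\infty$ by the same functions of the same coordinates near $0$. This proves admissibility.

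The commutator identities in the proof of Lemma \ref{gates} show that the image of $\Phi$ in the permutation group of $\Omega_n$ contains $\mathrm{SL}(\F^{3n})$. It also contains a nontrivial translation, so it is $2$-transitive. The real functions with mean zero therefore form an irreducible representation of dimension $\ell^{3n}-1$, and $H_n$ is a multiple of it as a real representation. This gives the last two assertions for finite indices. For $H_\infty$ they follow from Lemma \ref{distance} and from \eqref{mixing}, which rules out nonzero finite dimensional invariant subspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
Choose $n<n'\le\infty$ such that $H_n$ and $H_{n'}$ are admissible. Let $\theta$ be the direct sum representation on $H=H_n\oplus H_{n'}$. For $0<t<1$, define
\[\iota_th=\big(\sqrt{1-t}\,h,\ \sqrt t\,h\big),\qquad h\in H_*.\]
For $\lambda\in\Phi$ we have
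\begin{equation}\label{affine}
\ps{\iota_th}{\theta(\lambda)\iota_th'}=(1-t)\ps{h}{\lambda h'}_{H_n}+t\,\ps{h}{\lambda h'}_{H_{n'}}.
\end{equation}
So $(\theta,\iota_t)$ is admissible. By Lemma \ref{admissible}, it defines a representation
\[\rho_t\colon\widetilde\Gamma\to\mathrm{O}_\K(p,q),\qquad q=p+\dim H,\]
which depends norm continuously on $t$. Varying $n'$, we obtain $q=\infty$ and infinitely many finite values of $q$.

Let $H'$ be the closed span of the subspaces $\theta(\lambda)\iota_tH_*$. The orthogonal projection onto $H'$ commutes with $\theta$, so by Lemma \ref{finite} it preserves both summands of $H$. Hence $H'$ contains the copy of $H_*$ in each summand, and therefore $H'=H$. The density assertions now follow from Lemma \ref{dense}.

It remains to distinguish the $\rho_t$. There are real valued $h,h'\in L_*$ and an element $\lambda\in\Phi$ such that $\ps{h}{\lambda h'}_{H_n}\ne\ps{h}{\lambda h'}_{H_{n'}}$. Indeed, otherwise $H_n$ and $H_{n'}$ would be isometric, whereas their dimensions differ. Let $u^+\in U^+(L_*)$ have parameter $(h,0,\dots,0)$, with $s_{11}=-\ps hh/2$ and all other entries of $s$ equal to zero. Define $u^-\in U^-(L_*)$ in the same way from $h'$, and lift both elements to $\Psi$. The operator
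\[\big(\rho_t(u^+)-1\big)\big(\rho_t(\lambda u^-\lambda^{-1})-1\big)\]
has finite rank. By \eqref{unipotent}, its trace as a real linear operator is
\[\dim_\R\K\cdot\Big(\tfrac14\ps hh\ps{h'}{h'}-2\ps{\iota_th}{\theta(\lambda)\iota_th'}\Big).\]
By \eqref{affine}, this is an injective function of $t$. So the representations $\rho_t$ are pairwise nonconjugate.

Finally, Ollivier and Wise \cite[Theorem 1.1]{OW} proved that every finitely presented group is the quotient of a torsion free hyperbolic group by a normal subgroup with property (T). Let $\Pi\to\widetilde\Gamma$ be such a surjection. The group $\Pi$ is an extension of a Kazhdan group by a Kazhdan group, so it has property (T). Composing with the $\rho_t$ gives the required representations.
\end{proof}

\end{document}
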